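\documentclass{article}
\usepackage{amssymb,amsmath}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\tp{{\rm tp}}
\def\stp{{\rm stp}}
\def\acl{{\rm acl}}
\def\C{{\mathfrak C}}
\def\K{{\bf K}}
\def\D{{\cal D}}
\def\bp{\noindent{\bf Proof.}\quad}
\def\ep{\hfill$\Box$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{The three-model property for $a$-saturated models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable theory has the {\em three-model property} if, whenever $M_0\preceq M_1\preceq M_2$ are $\aleph_1$-saturated and $\tp(M_2/M_1)$ is not orthogonal to $M_0$, some element of $M_2\setminus M_1$ is independent from $M_1$ over $M_0$. We settle a problem raised by Shelah by constructing a stable theory, in a finite language, without this property. We also prove that its main consequence holds in every countable stable theory: each $\aleph_1$-saturated model has an independent basis over a submodel of size at most $2^{\aleph_0}$.
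\end{abstract}

\section{Introduction}

A maximal linearly independent subset of a vector space is a basis. The structure theory of stable theories begins with a similar principle. Given a model $M$, one chooses a small submodel $M_0$ and a maximal $M_0$-independent set $I\subseteq M$, and one expects the type of $M$ over a prime model over $M_0I$ to be orthogonal to $M_0$. For sufficiently saturated models, this is what the following property guarantees.

\begin{Definition}\label{three}
{\em A countable stable theory has the {\em three-model property\/} if for all $\aleph_1$-saturated $M_0\preceq M_1\preceq M_2$, if $\tp(a/M_1)\not\perp M_0$ for some $a\in M_2$, then there is $b\in M_2^{\rm eq}\setminus M_1^{\rm eq}$ with $b\ind_{M_0}M_1$.}
\end{Definition}

Superstable theories have the property, because they have enough regular types (see Proposition~8.3.6 of \cite{pillay}). This is the case used by Goodrick and Laskowski in Lemma~3.4 of \cite{GL}. One-based theories have it too: if $c\ind_{M_0}M_1$ and $c$ forks with $a$ over $M_1$, take $b$ in the canonical base of $\stp(c/M_1a)$.

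The general case arose from Shelah's problem of extending the Main Gap to $\aleph_1$-saturated models (Question~4.1 of \cite{Sh702}). That problem was solved for one-based theories by Hart, Pillay and Starchenko \cite{HPS}, and was studied further by Hern\'andez \cite{Her}, Hyttinen \cite{Hy}, and Laskowski and Shelah \cite{LS}. In \cite[\S3]{Sh1238} and \cite[\S7]{Sh1239}, Shelah singles out the statement of Definition~\ref{three}, which he labels $\circledast$, as the step that is missing for strictly stable theories. To our knowledge, neither a proof nor a counterexample has appeared.

In this paper we ask two questions. Does every stable theory have the three-model property? If not, do independent bases exist anyway?

Theorem~\ref{counter} answers the first question negatively. The failure occurs for a type that is dominated by a type over $\emptyset$, and it persists however saturated the three models are and however many realizations of the type are added. Theorem~\ref{basis} answers the second question positively, with no hypothesis beyond stability and countability. Thus a maximal independent set need not be a basis, but a carefully chosen one is. The theory we construct has DOP, so we do not decide whether the three-model property follows from NDOP, and we make no claim about the Main Gap itself.

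The first answer has a parallel in \cite{GL}, and the second adapts ideas from that paper. There the obstruction to a structure theorem is a {\em nomadic\/} type, one that an automorphism carries to types orthogonal to it. Dimensions are controlled by showing that an a-prime model has {\em countable local pre-weight}, and by working over {\em low\/} substructures, over which there are always realizations to spare. Our counterexample is a type that is not orthogonal to $M_0$, but is carried to an orthogonal type by an automorphism fixing $M_0$. Our positive theorem replaces regular types by lowness and a bound on local pre-weight.

The following picture is only a guide, but it explains the example. Suppose labels come in pairs $\{x,\bar x\}$, and a fair coin selects one label from each pair. Think of a vertex as a random variable, and of an edge labelled $x$ as saying that its two ends agree whenever $x$ is selected. A new vertex joined to an old one by such an edge is new on only half of the probability space, and which half depends on $x$. Types like this are familiar from randomizations in continuous logic \cite{BK}. The point is to produce them in a classical theory without producing the independence property. We do so by keeping only the edges and making them sparse, using an amalgamation construction in the style of Hrushovski \cite{Hr}, with axioms modelled on the semigenericity of Baldwin and Shelah \cite{BS}.

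Section~2 contains the counterexample. Section~3 develops some orthogonality calculus for arbitrary stable theories, by the familiar device of maximizing forking. (We have not seen the thesis \cite{Her}, and parts of that section may overlap with it.) Section~4 proves the existence of bases. Its division into homogeneous pieces follows the pattern of Maharam's theorem \cite{Ma}.

{\bf All theories are complete and countable, and from Section~3 on we fix a stable theory $T$.} We work in a large saturated model $\C$, with imaginaries except when describing graphs. Tuples are countable unless stated otherwise. {\em A-saturated\/} means $\aleph_1$-saturated, {\em a-prime\/} and {\em a-isolated\/} refer to ${\bf F}^a_{\aleph_1}$, and $N[A]$ is an a-prime model over $NA$. Types are stationary, and parallel types are identified. We say that $A$ {\em dominates\/} $B$ over $N$ if $C\ind_NA$ implies $C\ind_NAB$. We use the following standard facts about stable theories (Chapters III--V of \cite{bible}, Chapter~1 of \cite{pillay}), in which $N$ is a-saturated.

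\begin{itemize}
\item[(F1)] A tuple has no forking chain of length $\omega_1$. So every type is based on a countable set. Given an $A$-independent family and a set $B$, after deleting at most $|B|+\aleph_0$ members the family is independent from $B$ over $A$.
\item[(F2)] Two types over $N$ are orthogonal if and only if any realizations of them are independent over $N$. The types orthogonal to a given type are closed under products, concatenation and increasing unions. A type is non-orthogonal to only countably many members of a pairwise orthogonal family.
\item[(F3)] $A$ dominates $N[A]$ over $N$. A tuple $y$ dominates a tuple $c$ over $N$ if and only if $\tp(c/Ny)$ is a-isolated, and then this type is realized in every a-saturated model containing $Ny$. This condition is unchanged if $\tp(yc/N)$ is replaced by a parallel type over another a-saturated model. Tuples dominated by the respective members of an independent family are independent.
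\item[(F4)] Any type can be carried to a type based on $N$ by an automorphism fixing a given countable subset of $N$.
\end{itemize}

\section{A stable theory without the three-model property}

In this section we construct a theory $T^*$, prove that it is stable, and then compute orthogonality for a few of its types. The language has a sort of {\em vertices}, a sort of {\em labels}, a function $x\mapsto\bar x$ on labels, and a relation $R(u,v,x)$, read as `there is an edge between $u$ and $v$ with label $x$.'

\begin{Definition}
{\em A {\em graph\/} is a structure in which $x\mapsto\bar x$ is an involution without fixed points, edges are undirected and join distinct vertices, and two vertices are joined by at most one edge. A {\em subgraph\/} is a subset that is closed under the involution and contains the label of every edge between two of its vertices. An {\em embedding\/} is an isomorphism onto a subgraph.

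Paths have at least one edge and do not repeat vertices. A set of edges, in particular a path or a cycle, is {\em coherent\/} if there is no $x$ such that both $x$ and $\bar x$ occur among its labels. Let $\K$ be the class of graphs with no coherent cycle. A subgraph $A$ of $B$ is {\em closed}, written $A\le B$, if every coherent path of $B$ with both ends in $A$ lies in $A$.}
\end{Definition}

The class $\K$ is elementary and $\le$ is transitive. If $A\le B$ and $B_0$ is a subgraph of $B$, then $A\cap B_0\le B_0$. Given $A\le B$ and a vertex $v\in B\setminus A$, a {\em link\/} from $v$ to $A$ is a coherent path from $v$ to a vertex of $A$ that has no other vertex in $A$. The next lemma is the countability phenomenon behind everything that follows.

\begin{Lemma}\label{links}
Suppose $A\le B\in\K$ and $v\in B\setminus A$ is a vertex. The union of two distinct links from $v$ to $A$ is never coherent, and there are at most $2^n$ such links of length at most $n$. In particular, two vertices of $B$ are joined by at most $2^n$ coherent paths of length at most $n$.
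\end{Lemma}

\bp Suppose the union of two distinct links is coherent. Then it is a tree, so the links end at distinct vertices $a,a'\in A$. The path from $a$ to $a'$ in this tree is coherent. It leaves $A$, since every edge of the tree has an end outside $A$. This contradicts $A\le B$.

Now select one label from each pair $\{x,\bar x\}$ by independent fair coin tosses. For a link of length at most $n$, the event that all of its labels are selected has probability at least $2^{-n}$. These events are pairwise disjoint, which gives the bound. For the last sentence, let $A$ be a single vertex.
\ep

It follows that every countable subset of a member of $\K$ is contained in a countable closed subgraph. It also follows that elementary substructures are closed.

If $B$ and $C$ are graphs whose intersection $A$ is a subgraph of each, their {\em free amalgam\/} is $B\cup C$ with no further edges.

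\begin{Lemma}\label{amalgam}
Let $D$ be the free amalgam of $B,C\in\K$ over $A$, and suppose $A\le B$. Then $D\in\K$ and $C\le D$.
\end{Lemma}

\bp Consider a coherent path with both ends in $C$ whose interior is nonempty and disjoint from $C$. Its edges are edges of $B$, so its ends are in $A$, contradicting $A\le B$. As there is no such path, $C\le D$. For the same reason, a coherent cycle that does not lie in $C$ has at most one vertex in $C$. But then it lies in $B$, which is impossible.
\ep

Call $M\in\K$ {\em rich\/} if, whenever $A\le M$ and $A\le B\in\K$ are countable, $B$ embeds over $A$ onto a closed subgraph of $M$. Iterating Lemma~\ref{amalgam} along a chain of closed extensions of cofinality $\omega_1$ produces a rich graph. The isomorphisms between countable closed subgraphs of two rich graphs form a back-and-forth system, so they are elementary. Let $T^*$ be the complete theory of the rich graphs.

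\begin{Lemma}\label{rich}
Let $M\models T^*$ be $\kappa$-saturated, with $\kappa$ uncountable. If $A\le M$, $A\le B\in\K$ and $|B|<\kappa$, then $B$ embeds over $A$ onto a closed subgraph of $M$.
\end{Lemma}

\bp For finite $A_0\le B_0\in\K$ and $n<\omega$, consider the following first-order sentence.
\begin{quote}
$(*)$\quad Every embedding of $A_0$ extends to an embedding $g$ of $B_0$ such that any coherent path of length at most $n$ that starts in $g(B_0\setminus A_0)$, ends in $g(B_0)$, and has no other vertex in $g(B_0)$, is a single edge.
\end{quote}
This holds in a rich graph. Indeed, identify $A_0$ with its image, let $C\supseteq A_0$ be a countable closed subgraph, and let $D$ be the free amalgam of $B_0$ and $C$ over $A_0$. By Lemma~\ref{amalgam} we may take $D$ to be a closed subgraph. A path as in $(*)$ then lies in $D$, so its first edge ends in $B_0$. Thus $(*)$ belongs to $T^*$.

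Let $\Sigma$ be the partial type over $A$ that describes an embedding $g$ of $B$ over $A$ with the following property. For all vertices $u\in B\setminus A$ and $v\in B$ and all $n$, each coherent path of length at most $n$ from $g(u)$ to $g(v)$ is the image of one of the finitely many such paths from $u$ to $v$ in $B$. Since $A\le M$, any realization of $\Sigma$ has closed image. So it suffices to satisfy a finite part of $\Sigma$.

Let $B_0$ be a finite subgraph of $B$ containing all the elements and paths mentioned in this part, let $n$ bound the lengths involved, and put $A_0=A\cap B_0$. Apply $(*)$ to the inclusion of $A_0$ in $M$ to get $g$. Suppose that $u,v$ and a bound $k\le n$ occur in our finite part, and that $\pi$ is a coherent path of length at most $k$ from $g(u)$ to $g(v)$. Cut $\pi$ at its vertices in $g(B_0)$. A segment with an end in $g(B_0\setminus A_0)$ is an edge of $g(B_0)$. Every other segment has both ends in $A_0$, so it lies in $A$, and its interior vertices lie in $A\setminus B_0$.

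Replace the segments of the first kind by their preimages under $g$. This gives a path $\pi'$ in $B$ from $u$ to $v$ of the same length. The map $g\cup{\rm id}_A$ commutes with the involution and sends the labels of $\pi'$ to labels of $\pi$, so $\pi'$ is coherent. Hence $\pi'$ lies in $B_0$, and $\pi=g(\pi')$.
\ep

In particular, $\C$ is rich. So {\em every isomorphism between small closed subgraphs of $\C$ is elementary}, as one sees by restricting it to countable closed subgraphs.

\begin{Proposition}\label{stable}
$T^*$ is stable.
\end{Proposition}

\bp Let $N\preceq\C$ and let $b$ be a finite tuple. By Lemma~\ref{links} there is a countable closed $B$ that contains $b$ and contains every link to $N$ from a vertex of $B\setminus N$. An edge from $B\setminus N$ to $N$ is a link, so $N\cup B$ is the free amalgam of $N$ and $B$ over $N\cap B$.

Moreover, $N\cup B$ is closed. Otherwise some coherent path has both ends in $N\cup B$ and a nonempty interior outside $N\cup B$. Either both ends are in $N$, or both are in $B$, or the path is a link from $B\setminus N$ to $N$. All three cases are impossible.

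Thus $\tp(b/N)$ is determined by the countable set $N\cap B$ and the isomorphism type of $(B,b)$ over it. So there are at most $|N|^{\aleph_0}$ types over $N$.
\ep

We now define two kinds of types of vertices. Let $m$ be a vertex, $x$ a label, and $N$ a model containing both.
\begin{itemize}
\item $u$ realizes $q|N$ if $u\notin N$, $N\cup\{u\}$ is closed, and there is no edge from $u$ to $N$.
\item $v$ realizes $p_{m,x}|N$ if $v\notin N$, $N\cup\{v\}$ is closed, and the only edge from $v$ to $N$ goes to $m$ and has label $x$.
\end{itemize}
By Lemma~\ref{rich} and the remark following it, these conditions are consistent and determine complete types. They are preserved on passing to a smaller model containing $m$ and $x$. So they define global types, invariant over $\emptyset$ and over $\{m,x\}$ respectively, and the displayed types are their nonforking restrictions.

\begin{Lemma}\label{compute}
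\begin{enumerate}
\item $p_{m,x}\perp p_{m,\bar x}$.
\item If $N$ is a model containing $m$ and $x$, and $u$ realizes $q|N$, then some realization of $p_{m,x}|N$ has an isolated type over $Nu$ and forks with $u$ over $N$. So $q$ dominates $p_{m,x}$, and $p_{m,x}\not\perp\emptyset$.
\end{enumerate}
\end{Lemma}

\bp (1) Let $N$ be any model containing $m$ and $x$, and let $v,v'$ realize $p_{m,x}|N$ and $p_{m,\bar x}|N$. They are distinct, as their edges to $m$ have different labels. Suppose $\pi$ is a coherent path between $v$ and $v'$ that avoids $N$. Then $\pi$ omits $x$ or $\bar x$, and by symmetry we may assume that it omits $\bar x$. Follow $\pi$ from $v'$ to $v$, and then follow the edge from $v$ to $m$. This is a coherent path from $v'$ to $m$ through $v$, although $N\cup\{v'\}$ is closed.

So there is no such $\pi$. Hence $v$ and $v'$ are not adjacent and $N\cup\{v,v'\}$ is closed. This determines $\tp(vv'/N)$, which must therefore be the type of an independent pair.

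(2) Extend the graph $N\cup\{u\}$ by a vertex $v$ with two edges, one to $m$ labelled $x$ and one to $u$ labelled $\bar x$. The extension is in $\K$, and both $N\cup\{u\}$ and $N\cup\{v\}$ are closed in it. By Lemma~\ref{rich} we may take it to be closed in $\C$. Then $v$ realizes $p_{m,x}|N$. It forks with $u$ over $N$, because a realization of $q$ over a model containing $v$ is not adjacent to $v$.

Finally, let $v'$ satisfy $R(v',m,x)\wedge R(v',u,\bar x)$. Then $v'\notin N\cup\{u\}$, and these two edges are links from $v'$ to $N\cup\{u\}$. By Lemma~\ref{links}, any other link would contain both $\bar x$ and $x$, so there is none. Hence $N\cup\{u,v'\}$ is closed and has no further edges, so $\tp(v'/Nu)=\tp(v/Nu)$.
\ep

\begin{Theorem}\label{counter}
The stable theory $T^*$ does not have the three-model property. In fact, let $M_0\preceq M_1$ be a-saturated, let $m\in M_0$ be a vertex, and let $x\in M_1\setminus M_0$ be a label. Let $I$ be any nonempty Morley sequence in $p_{m,x}$ over $M_1$, and let $M_2\supseteq M_1I$ be any model dominated by $I$ over $M_1$, for instance $M_1[I]$. Then $\tp(a/M_1)\not\perp M_0$ for every $a\in I$, but no $b\in M_2^{\rm eq}\setminus M_1^{\rm eq}$ is independent from $M_1$ over $M_0$.
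\end{Theorem}

\bp The first assertion is Lemma~\ref{compute}(2). Suppose $b\in M_2^{\rm eq}$ and $b\ind_{M_0}M_1$, and let $r$ be the global nonforking extension of $\tp(b/M_0)$. By Lemma~\ref{compute}(1), every realization of $p_{m,\bar x}|M_1$ is independent from $I$, and hence from $b$, over $M_1$. So $r\perp p_{m,\bar x}$.

The subgraph $M_0\cup\{x,\bar x\}$ is closed, and none of its edges is labelled $x$ or $\bar x$. So some automorphism of $\C$ fixes $M_0$ pointwise and exchanges $x$ with $\bar x$. It fixes $r$, and therefore $r\perp p_{m,x}$ as well. Thus $b\ind_{M_1}I$. By domination $b\ind_{M_1}b$, that is, $b\in M_1^{\rm eq}$.
\ep

If $M_1$ is $\kappa$-saturated, with $\kappa$ regular and uncountable, then the ${\bf F}^a_\kappa$-prime model over $M_1I$ is dominated by $I$ over $M_1$. So no amount of saturation restores the three-model property. We record two further consequences.

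\begin{Corollary}\label{consequences}
Let $M_0$ be any a-saturated model of $T^*$.
\begin{enumerate}
\item The type $q$, which is based on $\emptyset$, dominates a nonalgebraic type that dominates no nonalgebraic type based on $M_0$. So there are unboundedly many domination-equivalence classes below $q$.
\item There are an a-saturated $M\succeq M_0$, a maximal $M_0$-independent set $J\subseteq M\setminus M_0$, and an a-prime model $M_0[J]\preceq M$ such that $\tp(M/M_0[J])\not\perp M_0$.
\end{enumerate}
\end{Corollary}

\bp Choose a vertex $m\in M_0$ and a label $x\notin M_0$. Let $M_1=M_0[x]$ and $M=M_1[v]$, where $v$ realizes $p_{m,x}|M_1$. A type based on $M_0$ and dominated by $p_{m,x}$ has its restriction to $M_1$ realized in $M$, so it is algebraic by Theorem~\ref{counter}. This gives (1). For (2) take $J=\{x\}$. An element of $M$ that is independent from $x$ over $M_0$ is independent from $M_1$ over $M_0$. So it lies in $M_1$ by the theorem, and hence in $M_0$.
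\ep

\begin{Remark}\label{dop}
{\em $T^*$ has DOP. To see this, fix a label $x$. For distinct vertices $m,m'$, define $r_{m,m'}$ like $p_{m,x}$, but with two edges: one to $m$ labelled $x$ and one to $m'$ labelled $\bar x$. The proof of Lemma~\ref{compute}(1) shows that different pairs give orthogonal types. Let $M_0$ be a-saturated and contain $x$, and let $m,m'$ be independent realizations of $q|M_0$. Then $r_{m,m'}$ is orthogonal to its independent conjugates over $M_0[m]$ and over $M_0[m']$, so it is orthogonal to both models.}
\end{Remark}

\section{Orthogonality without regular types}

In this section $T$ is any countable stable theory. Theorem~\ref{counter} shows that a type non-orthogonal to $M_0$ need not dominate a type over $M_0$. We prove two substitutes. Proposition~\ref{absorb} says that what is missing can be supplied by independent realizations of types we already have. Proposition~\ref{meet} says that non-orthogonal types always have a common part.

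\begin{Definition}
{\em Write $p\trianglelefteq q$ if every type orthogonal to $q$ is orthogonal to $p$. A family of types $(q_\alpha:\alpha\in\Lambda)$, possibly with repetitions, {\em covers\/} $r$ if every type non-orthogonal to $r$ is non-orthogonal to $q_\alpha$ for uncountably many $\alpha$. For countable $X\subseteq\Lambda$, put $q_X=\bigotimes_{\alpha\in X}q_\alpha$.}
\end{Definition}

Note that if $r\trianglelefteq q$, then $\omega_1$ copies of $q$ cover $r$.

We say that a chain $(N_\xi)$ of a-saturated models is {\em generated by\/} tuples $(e_\xi)$ if $N_{\xi+1}=N_\xi[e_\xi]$ and, at limits, $N_\delta$ is a-prime over $\bigcup_{\xi<\delta}N_\xi$. At limits of uncountable cofinality, $N_\delta$ is just the union.

\begin{Lemma}\label{chain}
If $(N_\xi)$ is generated by $(e_\xi)$ and $e_\xi\ind_{N_0}N_\xi$ for all $\xi$, then $N_\gamma$ is dominated by $\{e_\xi:\xi<\gamma\}$ over $N_0$.
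\end{Lemma}

\bp We use induction on $\gamma$. If $C\ind_{N_0}e_{\le\xi}$, then $Ce_\xi\ind_{N_0}e_{<\xi}$, so $Ce_\xi\ind_{N_0}N_\xi$. Hence $C\ind_{N_0}N_\xi e_\xi$, and $C\ind_{N_0}N_{\xi+1}$ by (F3). The limit case follows from finite character and (F3).
\ep

\begin{Lemma}\label{exhaust}
Suppose that $N$ is a-saturated, $(q_\alpha)$ is a family in $S(N)$ that covers $r$, and $z$ is a tuple. Then there are a countable $X$, a realization $d$ of $q_X|N$, and an a-saturated $H\supseteq Nd$ dominated by $d$ over $N$, such that $\tp(z/H)\perp r$.
\end{Lemma}

\bp Generate a chain from $N_0=N$ as follows. If $\tp(z/N_\xi)\not\perp r$, choose an unused index $\alpha$ with $\tp(z/N_\xi)\not\perp q_\alpha$, and let $e_\xi$ realize $q_\alpha|N_\xi$ and fork with $z$ over $N_\xi$. By (F1) this stops at a countable stage. Let $H$ be the last model and apply Lemma~\ref{chain}.
\ep

\begin{Proposition}\label{absorb}
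Suppose that $N$ is a-saturated, $b$ and $c$ are tuples, $C\subseteq N$ is countable, and $(q_\alpha)$ is a family in $S(N)$ that covers $r=\tp(c/N)$. Then there are $c'$ realizing $r$ with $\tp(bc'/C)=\tp(bc/C)$, a countable $X$, and a realization $d$ of $q_X|Nb$, such that $bd$ dominates $c'$ over $N$.
\end{Proposition}

\bp Call $(B,d)$ a {\em stage\/} if $N\subseteq B$, $b\ind_NB$, $c\ind_NB$, and $d$ realizes $q_X|Bb$ for some countable $X$. We do not require $bc\ind_NB$. Stages are ordered by inclusion in both coordinates, and the union of a countable chain of stages is a stage. By (F1) there is a stage $(B,d)$ such that
$$c\ind_{Bbd}B'd'\qquad\hbox{for every stage $(B',d')$ extending $(B,d)$.}$$
After enlarging $B$ independently from $bcd$, we may assume that $B$ is a-saturated.

We claim that $bd$ dominates $c$ over $B$. Let $z\ind_Bbd$. Apply Lemma~\ref{exhaust} over $B$, with the indices outside $X$, to get $d'$ and $H$ with $\tp(z/H)\perp r$. Conjugating over $Bz$, we may assume $H\ind_{Bz}bdc$. Then $zH\ind_Bbd$, so $(B,dd')$ is a stage. By the choice of $(B,d)$ we get $d'\ind_Bbdc$, and so $H\ind_Bc$ by domination. Thus $c$ realizes $r|H$. By orthogonality $z\ind_Hc$, whence $z\ind_Bc$.

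It follows that $(Bz,d)$ is also a stage. Therefore $c\ind_{Bbd}z$, and so $z\ind_Bbdc$. This proves the claim.

Enlarge $C$ so that it is algebraically closed and $\tp(b/N)$, $r$ and $q_X$ are based on it. By (F4), an automorphism fixing $C$ carries $\tp(bcd/B)$ to a type based on $N$. Its restriction to $N$ has a realization whose first coordinate is $b$, and by (F3) this realization is as required.
\ep

\begin{Corollary}\label{dominate}
Let $N$ be a-saturated. If a family $(q_\alpha)$ in $S(N)$ covers $r\in S(N)$, then for some countable $X$, every realization of $q_X|N$ dominates a realization of $r$ over $N$. In particular, if $r\trianglelefteq q$ are in $S(N)$, then every realization of $q^{(\omega)}$ dominates a realization of $r$ over $N$.
\end{Corollary}

\bp Take $b$ to be empty in Proposition~\ref{absorb}.
\ep

\begin{Lemma}\label{diagonal}
There are no types $q$ and $r_j,s_j$ $(j<\omega_1)$ such that $r_j\trianglelefteq q$ for all $j$, and $s_j\not\perp r_k$ exactly when $j=k$.
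\end{Lemma}

\bp Suppose there are, and let them all be based on an a-saturated $N$. Let $c$ realize $q^{(\omega)}|N$. By Corollary~\ref{dominate}, $c$ dominates a realization $u_j$ of $r_j|N$ for each $j$. Inductively choose $v_j$ realizing $s_j|N$ and forking with $u_j$ over $N$, with $v_j\ind_{Nu_j}v_{<j}$.

If $v_{<j}$ is independent over $N$, then its type is orthogonal to $r_j$. So $v_{<j}\ind_Nu_j$, and hence $v_{<j}\ind_Nv_j$. Thus the $v_j$ are independent over $N$. By domination each of them forks with $c$, contradicting (F1).
\ep

\begin{Proposition}\label{meet}
If $p\not\perp q$, then there is a nonalgebraic $r$ with $r\trianglelefteq p$ and $r\trianglelefteq q$. It can be chosen to be based on any a-saturated model on which $p$ and $q$ are based.
\end{Proposition}

\bp The second sentence follows from the first by (F4). Let $p$ and $q$ be based on an a-saturated $N$, and let $b$ realize $p|N$. Consider pairs $(B,y)$ such that $N\subseteq B$, $b\ind_NB$, and $y$ is a tuple with $\stp(y/B)\perp q$. Say that $(B',y')$ {\em extends\/} $(B,y)$ if $B\subseteq B'$, $y\subseteq y'$ and $y\ind_BB'$. The union of a countable chain of pairs is a pair extending each of them. So by (F1) we can choose $(B,y)$ such that
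$$b\ind_{By}B'y'\qquad\hbox{for every pair $(B',y')$ extending $(B,y)$.}\eqno(\dagger)$$
As before, we may assume that $B$ is a-saturated. Put $r=\stp(b/By)$, and note that $(\dagger)$ holds equally for any other realization of $r$.

Some realization of $q|B$ forks with $b$ over $B$, and it is independent from $y$ over $B$. Hence $r$ is nonalgebraic.

\medskip\noindent{\em Claim 1.} $r\trianglelefteq q$.

Suppose that $s\perp q$ but $s\not\perp r$. After changing the realization $b$, there are a tuple $e\ind_{By}b$ on which $s$ is based, and a realization $v$ of $s|Bye$ that forks with $b$ over $Bye$. By Lemma~\ref{exhaust} there is an a-saturated $H$, dominated over $B$ by a Morley sequence in $q$, with $\tp(ye/H)\perp q$. We may assume $H\ind_{Bye}bv$.

Since $\tp(y/B)\perp q$, we have $H\ind_By$. Also $He\ind_{By}b$, so $H\ind_Byb$. Moreover $v$ realizes $s|Hye$, so $\tp(yev/H)\perp q$. Thus $(H,yev)$ extends $(B,y)$, and it violates $(\dagger)$.

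\medskip\noindent{\em Claim 2.} If $s\perp p$ and $s$ is based on a tuple $e\ind_By$, then $s\perp r$.

Choose an a-saturated $B_1\supseteq Be$ with $B_1\ind_By$, let $H=B_1[y]$, and take $b$ to realize $r|H$. Then $B_1\ind_Byb$. If $s\not\perp r$, some realization $v$ of $s|H$ forks with $b$ over $H$. It then does so over $B_1y_1$ for some tuple $y_1\supseteq y$ in $H$. By domination, $\tp(y_1/B_1)\perp q$. We have $v\ind_{B_1}y_1$ because $s$ is based on $B_1$, and $v\ind_{B_1}b$ because $s\perp p$. So $(B_1v,y_1)$ extends $(B,y)$, and it violates $(\dagger)$.

\medskip
Finally, suppose that $s\perp p$ and $s\not\perp r$, where $s$ is based on an arbitrary tuple $e$. Choose automorphisms $\sigma_j$ $(j<\omega_1)$ fixing $B$ such that the tuples $\sigma_j(ey)$ are independent over $B$. Then $\sigma_j(r)\trianglelefteq q$ by Claim~1, and $\sigma_j(s)\not\perp\sigma_j(r)$. For $j\ne k$, Claim~2 applied to $\sigma_k^{-1}\sigma_j(s)$ gives $\sigma_j(s)\perp\sigma_k(r)$. This contradicts Lemma~\ref{diagonal}, so $r\trianglelefteq p$.
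\ep

\section{Low substructures and independent bases}

In this section we prove that independent bases exist. We fix an a-saturated model $M$ of $T$. The first step is a form of the three-model property that is true in every stable theory. Its hypothesis is a one-type version of Definition~2.7 of \cite{GL}.

\begin{Definition}
{\em Let $N\preceq M$ be a-saturated and let $s$ be based on $N$. Then $N$ is {\em low for $s$\/} if $M$ contains an uncountable Morley sequence in $s$ over $N$.}
\end{Definition}

\begin{Proposition}\label{lowthree}
Suppose that $N$ is low for $s$, $b\in M$, and $\tp(b/N)\not\perp s$. Then some realization of $s|N$ in $M$ forks with $b$ over $N$.
\end{Proposition}

\bp Let $c$ realize $s|N$ and fork with $b$ over $N$. Choose a countable $C\subseteq N$ on which $s$ is based and over which $c$ forks with $b$. Apply Proposition~\ref{absorb}, with $\omega_1$ copies of $s$, to get $c'$ and $d$. Then $c'$ forks with $b$ over $C$, and so over $N$. Here $d$ is a countable Morley sequence in $s$ over $Nb$. By lowness and (F1), we may conjugate over $Nb$ and assume $d\subseteq M$. By (F3), $\tp(c'/Nbd)$ is realized in $M$.
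\ep

To build a basis we must exhaust a type before we run out of low submodels. This calls for a comparison of two measures of size.

\begin{Definition}
{\em Let $s$ be based on $M$. A set $B\subseteq M$ on which $s$ is based {\em spans\/} $s$ if every realization of $s^{(\omega)}|B$ realizes $s^{(\omega)}|M$. Let $w(s)$ be the least $\mu\ge2^{\aleph_0}$ such that $s$ is spanned by a set of size at most $\mu$.

For $\mu\ge2^{\aleph_0}$, write $\dim(s)>\mu$ if $M$ contains a Morley sequence in $s$ of length $\mu^+$ over a countable subset of $M$ on which $s$ is based.

A nonalgebraic $s$ is {\em homogeneous\/} if $w(r)\ge w(s)$ for every nonalgebraic $r\trianglelefteq s$ based on $M$.}
\end{Definition}

A superset of a spanning set spans. An a-saturated $N\preceq M$ on which $s$ is based spans $s$ if and only if $\tp(M/N)\perp s$. If $\dim(s)>\mu$, then by (F1) the Morley sequence can be taken over any larger base of size at most $\mu$. Below every nonalgebraic type based on $M$ there is a homogeneous one, obtained by minimizing $w$.

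The next lemma plays the role of the bound on local pre-weight in Proposition~2.5 of \cite{GL}.

\begin{Lemma}\label{preweight}
Let $\mu\ge2^{\aleph_0}$, and let $(N_\alpha:\alpha\le\gamma)$ be a chain inside $M$ generated by tuples $(b_\alpha)$, with $|N_0|\le\mu$ and $|\gamma|\le\mu$. If $s$ is based on $N_0$ and $N_\gamma$ spans $s$, then $w(s)\le\mu$.
\end{Lemma}

\bp We first observe that any Morley sequence in $s$ over $N_0$, inside $M$ or not, becomes a Morley sequence over $N_\gamma$ after deleting at most $\mu$ terms. Indeed, adjoining $b_\alpha$ costs only countably many terms, by (F1). Passing from a set containing $N_0$ to an a-prime model over it costs nothing, by (F3).

Now suppose $w(s)>\mu$. Then for every $B$ with $N_0\subseteq B\subseteq N_\gamma$ and $|B|\le\mu$, some realization of $s^{(\omega)}|B$ forks with $N_\gamma$ over $B$. So for $i<\mu^+$ we can choose finite $e_i\subseteq N_\gamma$ and tuples $v_i$ such that, putting $B_i=N_0e_{<i}$, the tuple $v_i$ realizes $s^{(\omega)}|B_i$ and forks with $e_i$ over $B_i$. Conjugating over $B_{i+1}$, we may also arrange that $v_i\ind_{B_{i+1}}N_\gamma v_{<i}$.

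By induction, $v_{<i}\ind_{B_i}N_\gamma$. In particular $v_{<i}\ind_{B_i}e_i$, and hence $v_{<i}\ind_{B_i}v_i$. So the concatenation of the $v_i$ is a Morley sequence in $s$ over $N_0$. Each of its $\mu^+$ blocks forks with $N_\gamma$ over $N_0$, contradicting the first paragraph.
\ep

\begin{Lemma}\label{large}
If $2^{\aleph_0}\le\mu<w(s)$, then there is a nonalgebraic $r\trianglelefteq s$, based on $M$, with $\dim(r)>\mu$.
\end{Lemma}

\bp Let $s$ be based on an a-saturated $N_0\preceq M$ of size at most $2^{\aleph_0}$. By Lemma~\ref{preweight}, we can generate a chain $(N_\alpha:\alpha<\mu^+)$ in $M$ by tuples $b_\alpha$ with $\tp(b_\alpha/N_\alpha)\not\perp s$. When $\alpha$ has cofinality $\omega_1$, this type is based on an earlier model of the chain. By Fodor's lemma, a single model $N$ of the chain works for all $\alpha$ in a set $Z$ of size $\mu^+$. So $(b_\alpha:\alpha\in Z)$ is independent over $N$, and each $p_\alpha=\tp(b_\alpha/N)$ is non-orthogonal to $s$.

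Call a type {\em thin\/} if it is non-orthogonal to $p_\alpha$ for at most $\mu$ indices $\alpha\in Z$. Choose a maximal pairwise orthogonal family $\Gamma$ of nonalgebraic thin types $t\trianglelefteq s$. By (F2), $\Gamma$ is countable, so some $p_\alpha$ is orthogonal to all of its members. By Proposition~\ref{meet} there is a nonalgebraic $r\in S(N)$ with $r\trianglelefteq p_\alpha$ and $r\trianglelefteq s$.

No thin type $t$ is non-orthogonal to $r$. For otherwise Proposition~\ref{meet} gives a nonalgebraic type below both $t$ and $r$. That type is thin, is below $s$, and is orthogonal to $\Gamma$, contrary to maximality.

Hence $(p_\beta:\beta\in Z')$ covers $r$ whenever $|Z\setminus Z'|\le\mu$. Applying Corollary~\ref{dominate} repeatedly, we find $\mu^+$ pairwise disjoint countable sets $X\subseteq Z$ such that $(b_\beta:\beta\in X)$ dominates a realization of $r$ over $N$. By (F3), these realizations can be taken in $M$, and they are independent over $N$.
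\ep

\begin{Proposition}\label{match}
If $s$ is homogeneous and $2^{\aleph_0}\le\mu<w(s)$, then $\dim(s)>\mu$.
\end{Proposition}

\bp Choose a maximal pairwise orthogonal family $(r_n)$ of nonalgebraic types that are based on $M$ and satisfy $r_n\trianglelefteq s$ and $\dim(r_n)>\mu$. It is countable. We claim that $s\trianglelefteq\bigotimes_nr_n$. If not, some type $t$ is orthogonal to every $r_n$ but not to $s$, and by (F4) we may take $t$ to be based on $M$. By Proposition~\ref{meet}, there is a nonalgebraic $r$ based on $M$ that is below both $s$ and $t$. By homogeneity, $w(r)>\mu$. Then Lemma~\ref{large}, applied to $r$, contradicts the maximality of the family.

Let $s$ and the $r_n$ be based on an a-saturated $N\preceq M$ of size at most $2^{\aleph_0}$. For each $n$, $M$ contains a Morley sequence in $r_n$ over $N$ of length $\mu^+$, and by orthogonality the union of these is independent over $N$. So $M$ contains $\mu^+$ independent realizations of $(\bigotimes_nr_n)^{(\omega)}|N$. By Corollary~\ref{dominate} and (F3), it contains $\mu^+$ independent realizations of $s|N$.
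\ep

\begin{Lemma}\label{onetype}
Suppose that $s$ is homogeneous with $w(s)>2^{\aleph_0}$, and that $s$ is based on an a-saturated $M_0\preceq M$ of size at most $2^{\aleph_0}$. Then there is a Morley sequence $I_s\subseteq M$ in $s$ over $M_0$ such that $M_0I_s$ spans $s$.
\end{Lemma}

\bp Let $\kappa=w(s)$, let $B$ be a spanning set of size $\kappa$, and list the finite tuples from $B$ as $(b_i:i<\kappa)$. We generate a chain in $M$ from $N_0=M_0$, by realizations $c_\xi$ of $s|N_\xi$. At stage $\xi<\kappa$, let $i$ be least such that $\tp(b_i/N_\xi)\not\perp s$. If there is no such $i$, we stop.

By Proposition~\ref{match} with $\mu=2^{\aleph_0}+|\xi|$, the model $M$ contains an uncountable Morley sequence in $s$ over $M_0c_{<\xi}$. By Lemma~\ref{chain}, it is a Morley sequence over $N_\xi$. So $N_\xi$ is low for $s$, and by Proposition~\ref{lowthree} we can choose $c_\xi\in M$ to fork with $b_i$ over $N_\xi$.

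Once $\tp(b_i/N_\xi)\perp s$, Lemma~\ref{chain} shows that $b_i$ is independent over $N_\xi$ from all later models, so its type stays orthogonal to $s$. By (F1), each $i$ is used only countably often. Since $\kappa>\aleph_1$, every $i$ is finished with at some stage below $\kappa$. So the last model $N$ of the chain, reached at a stage at most $\kappa$, satisfies $\tp(B/N)\perp s$.

Let $I_s$ be the sequence of the $c_\xi$. A realization of $s^{(\omega)}|M_0I_s$ realizes $s^{(\omega)}|N$, by Lemma~\ref{chain}. It therefore realizes $s^{(\omega)}|NB$, and hence $s^{(\omega)}|M$.
\ep

\begin{Theorem}\label{basis}
Let $M$ be an a-saturated model of a countable stable theory. Then there are an a-saturated $M_0\preceq M$ of size at most $2^{\aleph_0}$ and an $M_0$-independent set $I$ of tuples from $M$ such that $\tp(M/N)\perp M_0$ for every $N\preceq M$ that is a-prime over $M_0I$.
\end{Theorem}

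\bp Let $\D$ be a maximal pairwise orthogonal family of homogeneous types based on $M$. Every nonalgebraic type based on $M$ lies above a homogeneous one, so it is non-orthogonal to some member of $\D$.

Over a model of size at most $2^{\aleph_0}$ there are at most $2^{\aleph_0}$ types, and each is non-orthogonal to only countably many members of $\D$. So by closing off in $\omega_1$ steps, we obtain an a-saturated $M_0\preceq M$ of size at most $2^{\aleph_0}$ with the following property. Every $s$ in $\D_0=\{s\in\D:s\not\perp M_0\}$ is based on $M_0$, and is spanned by $M_0$ if $w(s)=2^{\aleph_0}$.

Let $I$ be the union of the sequences $I_s$ of Lemma~\ref{onetype}, taken over all $s\in\D_0$ with $w(s)>2^{\aleph_0}$. By orthogonality, $I$ is independent over $M_0$. Let $N\preceq M$ be a-prime over $M_0I$. Then $N$ spans every $s\in\D_0$, so $\tp(M/N)\perp s$ for all such $s$.

Suppose that $b\in M$ and that $\tp(b/N)$ is non-orthogonal to some $q\in S(M_0)$. By Proposition~\ref{meet}, there is a nonalgebraic $r\in S(N)$ below both types. Choose $s\in\D$ with $s\not\perp r$. Then $s\not\perp q$, so $s\in\D_0$. But also $s\not\perp\tp(b/N)$, which is a contradiction.
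\ep

Recall that $T$ is {\em nonmultidimensional\/} if every nonalgebraic type is non-orthogonal to $\emptyset$. For superstable theories, the next statement holds with any a-saturated $M_0$ and any maximal independent set of realizations of regular types (compare Proposition~3.6 of \cite{GL}).

\begin{Corollary}
If $T$ is countable, stable and nonmultidimensional, then every a-saturated model is a-prime over $M_0I$, for some a-saturated submodel $M_0$ of size at most $2^{\aleph_0}$ and some $M_0$-independent set $I$ of tuples.
\end{Corollary}

\bp In Theorem~\ref{basis}, every type over $N$ that is realized in $M$ is orthogonal to $\emptyset$, hence algebraic. So $M=N$.
\ep

By Corollary~\ref{consequences}(2), the conclusion of Theorem~\ref{basis} can fail for an arbitrary choice of $M_0$ and of a maximal independent set. In view of Remark~\ref{dop}, the following remains undecided here.

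\begin{Question}
Does every countable stable theory with NDOP have the three-model property?
\end{Question}

\end{document}
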